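\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\db}{\bar\partial}

\title{A short proof of the optimal three spheres inequality at the boundary
for the clamped Kirchhoff-Love plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} We give a short proof of the boundary three spheres
inequality with optimal exponent, due to Alessandrini, Rosset and Vessella, for
isotropic Kirchhoff-Love plates with homogeneous Dirichlet conditions. The problem
is reduced to two Cauchy-Riemann inequalities whose unknowns are complex conjugate
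on the boundary. These are treated by a first order Carleman estimate with two
weights, which is obtained by integration by parts in the original curved domain.
The proof needs no conformal mapping, extension of the solution, Hardy inequality
or Carleman estimate for the bi-Laplacian.

\section{Introduction}\label{sec:intro}

The aim of this note is to simplify the proof of a theorem of Alessandrini, Rosset
and Vessella \cite{ARV} on the rate at which the deflection of a clamped plate can
vanish at a boundary point. Let us first recall the problem.

The deflection $v$ of a thin isotropic plate with bending stiffness $B$ and
Poisson's coefficient $\nu$ solves
\begin{equation}\label{eq:plate}
L(v):=\mathrm{div}\left(\mathrm{div}\left(B(1-\nu)\nabla^2v
+B\nu\,\Delta v\,I_2\right)\right)=0
\end{equation}
in a plane domain $\Omega$. The plate is clamped along an arc
$\Gamma\subset\partial\Omega$ if $v=\frac{\partial v}{\partial n}=0$ on $\Gamma$.
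The Strong Unique Continuation Property at the Boundary (SUCPB) asserts that a
nontrivial solution of this kind cannot vanish to infinite order at a point of
$\Gamma$.

For second order elliptic equations the corresponding property has a long history,
see for instance \cite{AE}, \cite{KN}. Its quantitative forms are the key to the
optimal stability estimates for unknown boundaries in \cite{ABRV}. For equation
\eqref{eq:plate}, the SUCPB was first obtained in \cite{ARV}, from a three spheres
inequality which was then applied to the identification of rigid inclusions in
\cite{MRV19}.

The proof in \cite{ARV} has four main ingredients: a conformal mapping, constructed
with quantitative bounds, which flattens $\Gamma$; an $H^4$ extension of the
solution by a reflection formula; a Carleman estimate for $\Delta^2$, quoted from
earlier work; and Hardy's inequality, which controls the singular terms produced by
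the reflection. The same scheme yields the doubling inequality of Morassi, Rosset
and Vessella \cite{MRV20}, and it is adapted to supported plates in \cite{MRSV}.
A different approach to clamped conditions is the microlocal one of Le Rousseau and
Robbiano \cite{LRR}. Liu, Tian and Yang \cite{LTY} have recently combined it with a
reflection argument at small scales to obtain doubling estimates for eigenfunctions
of $\Delta^2$ in smooth domains of any dimension.

Here we prove the theorem of \cite{ARV}, with the same hypotheses and the same
exponent (Theorem \ref{theo:main}), without any of the four ingredients above and
without microlocal analysis. The only results we quote are textbook facts on
elliptic regularity and interpolation, stated as (E1) and (E2) in Section
\ref{sec:notation}. The steps are the following, where $d$ denotes the vertical
distance from $\Gamma$.

a) Equation \eqref{eq:plate} implies that the vector
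$F=(v,v_z,v_{z\bar z},v_{zz},v_{zz\bar z})$ satisfies $|\db F|\le C|F|$.
Differentiating the boundary conditions along $\Gamma$, we find an explicit second
vector $G$ such that
\begin{equation*}
G=\overline F\ \hbox{ on }\Gamma,\qquad
|\db G|\le C\left(|F|+|G|+d\,|\partial F|\right)\ \hbox{ in }\Omega .
\end{equation*}

b) We write the weighted $L^2$ identity for $\db$ once for $F$, with a weight
$e^{2\tau\varphi}$, and once for $G$, with the smaller weight
$e^{2\tau(\varphi-d)}$. The weights agree on $\Gamma$, so the boundary terms
without a sign cancel in the sum. The factor $e^{-2\tau d}$ makes the term
$d\,|\partial F|$ negligible for large $\tau$.

c) A cut-off and the usual choice of $\tau$, as in \cite{ARV}, give the three
spheres inequality.

Several of these tools are classical. The study of unique continuation in the plane
through first order systems goes back to Carleman \cite{Ca}; for its use in
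elasticity see \cite{KNS} and the references therein. The weighted identity is the
one-variable case of H\"ormander's \cite{Ho}, and it was used as a Carleman
estimate by Donnelly and Fefferman \cite{DF}. Weights which match on a curve but
have different normal derivatives are familiar from transmission problems
\cite{LRL}, and a distance term fixing the sign of the normal derivative also
appears in the weight of \cite{LTY}. What appears to be new is the construction of
$G$, together with the way the second weight is used to close the estimate.

Section \ref{sec:notation} contains the hypotheses and the statement of the
theorem. Steps a), b) and c) occupy Sections \ref{sec:reduction},
\ref{sec:prelim} and \ref{sec:three} respectively. In the Appendix we prove, for
completeness, a standard Caccioppoli-type inequality.

\section{Notation}\label{sec:notation}

We identify $x=(x_1,x_2)\in\R^2$ with $z=x_1+ix_2$, and we write $r=|x|$,
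$B_s=\{r<s\}$ and
\begin{equation*}
\partial f=f_z=\tfrac12(f_{x_1}-if_{x_2}),\qquad
\db f=f_{\bar z}=\tfrac12(f_{x_1}+if_{x_2}),
\end{equation*}
so that $\Delta=4\partial\db$. On vectors, derivatives and complex conjugation act
componentwise. The $C^k$ and $C^{k,\alpha}$ norms are normalized with the length
$r_0$, as in \cite[Definition 2.1]{ARV}: derivatives of order $j$ are multiplied by
$r_0^j$, and the H\"older seminorm by $r_0^{k+\alpha}$.

Given $r_0,M_0>0$ and $\alpha\in(0,1]$, let $g$ satisfy
\begin{equation}\label{eq:g}
g(0)=g'(0)=0,\qquad \|g\|_{C^{6,\alpha}([-r_0,r_0])}\le M_0r_0,
\end{equation}
and set
\begin{equation*}
\Omega_{r_0}=\{|x_1|<r_0,\ g(x_1)<x_2<2M_0r_0\},\qquad
\Gamma_{r_0}=\{|x_1|<r_0,\ x_2=g(x_1)\}.
\end{equation*}
For a plate of thickness $h$ with Lam\'e moduli $\lambda,\mu$, the coefficients in
\eqref{eq:plate} are
\begin{equation}\label{eq:coeff}
B=\frac{h^3}{12}\,\frac{E}{1-\nu^2},\qquad
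E=\frac{\mu(2\mu+3\lambda)}{\mu+\lambda},\qquad
\nu=\frac{\lambda}{2(\mu+\lambda)}.
\end{equation}
We assume that, for some positive constants $\alpha_0,\gamma_0,\Lambda_0$,
\begin{equation}\label{eq:Lame}
\mu\ge\alpha_0,\quad 2\mu+3\lambda\ge\gamma_0\quad\hbox{in }\Omega_{r_0},\qquad
\|\lambda\|_{C^4(\overline\Omega_{r_0})},\
\|\mu\|_{C^4(\overline\Omega_{r_0})}\le\Lambda_0 .
\end{equation}
Finally, $v\in H^2(\Omega_{r_0})$ is a real weak solution of
\begin{equation}\label{eq:problem}
L(v)=0\ \hbox{ in }\Omega_{r_0},\qquad
v=\frac{\partial v}{\partial n}=0\ \hbox{ on }\Gamma_{r_0},
\end{equation}
where $n$ is the outer unit normal, and we put
\begin{equation*}
\sigma(s)=\int_{B_s\cap\Omega_{r_0}}v^2 .
\end{equation*}

\begin{theo}[{\bf Optimal three spheres inequality at the boundary} \cite{ARV}]
\label{theo:main}
Assume \eqref{eq:g}--\eqref{eq:problem}. There are $c\in(0,1)$, depending only on
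$M_0$, and $C>1$, depending only on $\alpha_0,\gamma_0,\Lambda_0,M_0$, such that,
whenever $0<r_1<r_2<cr_0$,
\begin{equation}\label{eq:main}
\sigma(r_2)\le C\left(\frac{r_0}{r_2}\right)^C
\sigma(r_1)^\theta\,\sigma(r_0)^{1-\theta},\qquad
\theta=\frac{\log\left(cr_0/r_2\right)}{\log\left(r_0/r_1\right)} .
\end{equation}
\end{theo}

\begin{cor}[{\bf Quantitative strong unique continuation at the boundary}
\cite{ARV}]
If $0<r_1<r_2<cr_0$ and $\sigma(r_2)>0$, then
\begin{equation*}
\sigma(r_1)\ge\left(\frac{r_1}{r_0}\right)^{\frac{\log A}{\log(r_2/(cr_0))}}
\sigma(r_0),\qquad
A=\frac1C\left(\frac{r_2}{r_0}\right)^C\frac{\sigma(r_2)}{\sigma(r_0)}<1 .
\end{equation*}
In particular, if $\sigma(s)=\mathcal O(s^k)$ as $s\to0$ for every $k$, then $v=0$
in $B_{cr_0}\cap\Omega_{r_0}$.
\end{cor}

\begin{proof}
Inequality \eqref{eq:main} says that $\sigma(r_1)\ge A^{1/\theta}\sigma(r_0)$.
\end{proof}

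By a dilation we may assume from now on that $r_0=1$. We write $\Omega=\Omega_1$,
$\Gamma=\Gamma_1$, and we fix
\begin{equation}\label{eq:R0}
R_0=\frac{M_0}{16(1+M_0)^3},\qquad c=\frac{R_0}{8},\qquad d(x)=x_2-g(x_1).
\end{equation}
The disc $B_{2R_0}$ meets $\partial\Omega$ only along $\Gamma$. Moreover $d=0$ on
$\Gamma$ and
\begin{equation}\label{eq:d}
0<d\le(1+M_0)\,r\quad\hbox{in }\Omega .
\end{equation}
The letter $C$ stands for constants larger than $1$, not always the same, which
depend only on $\alpha_0,\gamma_0,\Lambda_0,M_0$.

We shall use two classical facts, see \cite[Sections 3 and 9]{Ag} and
\cite[Section 15]{ADN}.
\begin{itemize}
\item[(E1)] \emph{Regularity up to the boundary.} Under
\eqref{eq:g}--\eqref{eq:problem}, $v\in H^5(\Omega\cap B_{R_0})$. In particular,
$v$ is of class $C^3$ up to $\Gamma\cap B_{R_0}$.
\item[(E2)] \emph{The $H^4$ estimate and interpolation.} Let $u\in H^4(\Omega)$
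vanish outside $B_{R_0}$, with $u=\frac{\partial u}{\partial n}=0$ on $\Gamma$.
Then, with norms in $L^2(\Omega)$, for $0<t\le1$ and $0\le j\le4$,
\begin{equation*}
\|D^4u\|\le C\left(\|\Delta^2u\|+\|u\|\right),\qquad
t^j\|D^ju\|\le C\left(t^4\|D^4u\|+\|u\|\right).
\end{equation*}
\end{itemize}
By (E1) we can expand \eqref{eq:plate} in $\Omega\cap B_{R_0}$, obtaining
\begin{equation}\label{eq:nondiv}
\Delta^2v=-2\frac{\nabla B}{B}\cdot\nabla\Delta v
-\frac1B\sum_{i,j=1}^2\left((B(1-\nu))_{x_ix_j}
+\delta_{ij}\Delta(B\nu)\right)v_{x_ix_j}.
\end{equation}
Here $B=\frac{h^3\mu(\mu+\lambda)}{3(2\mu+\lambda)}$ and
$\mu+\lambda\ge\frac{\alpha_0+\gamma_0}{3}$. Hence the coefficients of
\eqref{eq:nondiv} do not depend on $h$, and their $C^1$ norms are at most $C$.

\section{Reduction to a first order system}\label{sec:reduction}

Let
\begin{equation*}
U=v_{zz\bar z}=\tfrac14\,\partial\Delta v,\qquad
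F=(v,\ v_z,\ v_{z\bar z},\ v_{zz},\ U)\in H^2(\Omega\cap B_{R_0},\CC^5).
\end{equation*}

\begin{prop}[{\bf The conjugate pair}]\label{prop:pair}
There is $G\in H^1(\Omega\cap B_{R_0},\CC^5)$ such that $G=\overline F$ on
$\Gamma\cap B_{R_0}$ and, almost everywhere in $\Omega\cap B_{R_0}$,
\begin{gather}
|\db F|\le C|F|,\qquad
|\db G|\le C\left(|F|+|G|+d\,|\partial F|\right),\label{eq:system}\\
|F|+|G|\le C\sum_{j=0}^4|D^jv| .\label{eq:size}
\end{gather}
\end{prop}

\begin{proof}
Since $v$ is real,
\begin{equation*}
\db F=\left(\overline{v_z},\ v_{z\bar z},\ \overline U,\ U,\
\tfrac1{16}\Delta^2v\right).
\end{equation*}
The components of $\nabla\Delta v$ are constant linear combinations of $U$ and
$\overline U$, and those of $D^2v$ of $v_{z\bar z}$, $v_{zz}$ and
$\overline{v_{zz}}$. Thus \eqref{eq:nondiv} gives $\db F=A_1F+A_2\overline F$, with
matrices satisfying $\|A_1\|_{C^1}+\|A_2\|_{C^1}\le C$. As
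$|\partial\overline F|=|\db F|$, it follows that
\begin{equation}\label{eq:F}
|\db F|\le C|F|,\qquad |\partial\db F|\le C\left(|F|+|\partial F|\right).
\end{equation}

Next we compute $\overline F$ on $\Gamma$. Noting that
$|\partial d|=|\db d|\ge\frac12$, let
\begin{equation*}
m=-\frac{\db d}{\partial d},\qquad X=\db+m\,\partial .
\end{equation*}
Then $|m|=1$, and $Xd=0$, so that $X$ is a complex multiple of the tangential
derivative on $\Gamma$. The boundary conditions give $v=v_z=0$ on $\Gamma$. Hence
also $Xv_z=0$ and $X(Xv_z)=0$ on $\Gamma\cap B_{R_0}$, that is,
\begin{equation}\label{eq:bc}
v_{z\bar z}+m\,v_{zz}=0,\qquad
\overline U+2mU+m^2v_{zzz}+(Xm)\,v_{zz}=0 .
\end{equation}
By the first identity $mv_{zz}$ is real there, and so
$\overline{v_{zz}}=m^2v_{zz}$.

The second identity contains $v_{zzz}$, for which $\db v_{zzz}=\partial U$ is not
controlled by $F$. We correct $v_{zzz}$ without changing its trace on $\Gamma$, by
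setting
\begin{equation*}
W=v_{zzz}-\beta\,\partial U,\qquad \beta=\frac{d}{\db d}.
\end{equation*}
Both $\beta$ and $1-\db\beta=d\,\db^2d/(\db d)^2$ are bounded in modulus by $Cd$.
Therefore, by \eqref{eq:F},
\begin{equation}\label{eq:W}
|\db W|=\left|(1-\db\beta)\,\partial U-\beta\,\partial\db U\right|
\le Cd\left(|F|+|\partial F|\right).
\end{equation}
Now define
\begin{equation*}
G=\left(0,\ 0,\ v_{z\bar z},\ m^2v_{zz},\ -m^2W-2mU-(Xm)\,v_{zz}\right).
\end{equation*}
Then $G\in H^1$ by (E1), \eqref{eq:size} is clear, and $G=\overline F$ on
$\Gamma\cap B_{R_0}$ by \eqref{eq:bc}. Finally, $G=A_3F-(0,0,0,0,m^2W)$ for a
matrix with $\|A_3\|_{C^1}\le C$. Hence $|W|\le|G|+C|F|$ and, by \eqref{eq:F},
$|\db G|\le C(|F|+|W|+|\db W|)$. Together with \eqref{eq:W}, this gives
\eqref{eq:system}.
\end{proof}

\begin{rem}
The choice of $W$ is explained by Goursat's classical representation
$v=2\,\mathrm{Re}\,(\bar zp+q)$ of a biharmonic function, with $p,q$ holomorphic.
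If $g=0$, then $\beta=\bar z-z$, and both $U=p''$ and $W=zp'''+q'''$ are
holomorphic.
\end{rem}

\section{Preliminary results}\label{sec:prelim}

We use the two weight functions
\begin{equation*}
\varphi=-\log r+\sqrt r+(M_0+1)\,d,\qquad \varphi_*=\varphi-d .
\end{equation*}

\begin{lem}\label{lem:weights}
In $\Omega\cap B_{R_0}$ we have $\frac1r\le e^\varphi\le\frac2r$ and
$|\nabla\varphi|\le\frac Cr$. Moreover, for $\psi=\varphi$ and for
$\psi=\varphi_*$,
\begin{equation}\label{eq:weights}
\Delta\psi\ge\tfrac18\,r^{-3/2}\ \hbox{ in }\Omega\cap B_{R_0},\qquad
\frac{\partial\psi}{\partial n}\le0\ \hbox{ on }
(\Gamma\cap B_{R_0})\setminus\{0\}.
\end{equation}
\end{lem}

\begin{proof}
The gradient bound is immediate. By \eqref{eq:R0} and \eqref{eq:d},
$0\le\varphi+\log r\le\frac14+\frac1{16}<\log2$. Since $|\Delta d|=|g''|\le M_0$,
\eqref{eq:R0} also gives
\begin{equation*}
\Delta\psi\ge\tfrac14r^{-3/2}-M_0(M_0+1)\ge\tfrac18r^{-3/2}.
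\end{equation*}
On $\Gamma$ we have $|x\cdot n|\le|x_1g'(x_1)-g(x_1)|\le\frac12M_0r^2$. The normal
derivative of $-\log r+\sqrt r$ is therefore at most
$|x\cdot n|/r^2\le\frac12M_0$, while
$\frac{\partial d}{\partial n}=-|\nabla d|\le-1$.
\end{proof}

\begin{prop}[{\bf Carleman estimate with two weights}]\label{prop:Carleman}
Let $f,f_*\in H^1(\Omega,\CC^N)$ vanish outside a compact subset of
$B_{R_0}\setminus\{0\}$, and let $f_*=\overline f$ on $\Gamma$. Then, for every
$\tau\ge1$,
\begin{multline}\label{eq:Carleman}
\sqrt\tau\int_\Omega\left(e^{2\tau\varphi}|f|^2+e^{2\tau\varphi_*}|f_*|^2
+e^{2\tau\varphi_*}d^2|\partial f|^2\right)\\
\le C\int_\Omega\left(e^{2\tau\varphi}|\db f|^2
+e^{2\tau\varphi_*}|\db f_*|^2\right).
\end{multline}
\end{prop}

\begin{proof}
It suffices to treat $N=1$. For $u=a+ib\in H^1(\Omega)$, with $a,b$ real, let
\begin{equation*}
J(u)=|\partial u|^2-|\db u|^2=a_{x_1}b_{x_2}-a_{x_2}b_{x_1}.
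\end{equation*}
The last expression is bilinear in $(a,b)$, and its integral over $\Omega$ vanishes
if $a$ or $b$ belongs to $H^1_0(\Omega)$. Hence $\int_\Omega J(u)$ depends only on
the trace of $u$ on $\partial\Omega$. Take $u=e^{\tau\varphi}f$ and
$u_*=e^{\tau\varphi_*}f_*$. Since $\varphi=\varphi_*$ on $\Gamma$, we have
$u_*=\overline u$ on $\partial\Omega$, and so
\begin{equation}\label{eq:cancel}
\int_\Omega J(u_*)=\int_\Omega J(\overline u)=-\int_\Omega J(u).
\end{equation}
Expanding the squares, we find
\begin{align*}
e^{2\tau\varphi}\left(|\partial f+2\tau\varphi_zf|^2-|\db f|^2\right)
&=|\partial u+\tau\varphi_zu|^2-|\db u-\tau\varphi_{\bar z}u|^2\\
&=J(u)+2\tau\,\mathrm{Re}\left(\varphi_z\,\db|u|^2\right)\\
&=J(u)+\frac\tau2\,\nabla\varphi\cdot\nabla|u|^2 .
\end{align*}
By the divergence theorem and \eqref{eq:weights},
\begin{equation*}
\int_\Omega\nabla\varphi\cdot\nabla|u|^2
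=\int_\Gamma\frac{\partial\varphi}{\partial n}|u|^2-\int_\Omega|u|^2\Delta\varphi
\le-\frac18\int_\Omega r^{-3/2}|u|^2 .
\end{equation*}
Consequently,
\begin{equation}\label{eq:basic}
\int_\Omega e^{2\tau\varphi}\left(|\partial f+2\tau\varphi_zf|^2
+\frac{\tau}{16}\,r^{-3/2}|f|^2\right)
\le\int_\Omega e^{2\tau\varphi}|\db f|^2+\int_\Omega J(u).
\end{equation}
The same inequality holds for $\varphi_*,f_*,u_*$. When we add the two, the
integrals of $J$ cancel by \eqref{eq:cancel}. Thus the left hand sides of both are
bounded by the right hand side of \eqref{eq:Carleman}. Since $r\le1\le\tau$, this
takes care of the first two terms in \eqref{eq:Carleman}.

For the third term, the inequality $s^{3/2}e^{-2s}\le1$ with $s=\tau d$, together
with \eqref{eq:d}, gives
\begin{equation*}
d^2e^{-2\tau d}\le\tau^{-3/2}d^{1/2}\le C\tau^{-3/2}r^{1/2}.
\end{equation*}
Also $|\partial f|^2\le2|\partial f+2\tau\varphi_zf|^2+C\tau^2r^{-2}|f|^2$, by
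Lemma \ref{lem:weights}. Multiplying these two bounds, we get
\begin{equation*}
\sqrt\tau\,e^{2\tau\varphi_*}d^2|\partial f|^2\le
Ce^{2\tau\varphi}\left(|\partial f+2\tau\varphi_zf|^2+\tau r^{-3/2}|f|^2\right),
\end{equation*}
whose integral is controlled by the left hand side of \eqref{eq:basic}.
\end{proof}

The terms produced by the cut-off will be estimated by the following standard
inequality (compare \cite[Lemma 4.7]{ARV} for a flat boundary). It is proved in the
Appendix.

\begin{lem}[{\bf Caccioppoli-type inequality}]\label{lem:Cacc}
For $0<s\le R_0$,
\begin{equation*}
\sum_{j=0}^4\int_{\Omega\cap B_{s/2}}|D^jv|^2\le Cs^{-8}\sigma(s).
\end{equation*}
\end{lem}

\section{Three spheres inequality at the boundary}\label{sec:three}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $0<r_1<r_2<c=R_0/8$. Choose a real function
$\eta\in C_0^\infty(B_{R_0/2}\setminus\overline B_{r_1/4})$ with $\eta=1$ for
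$r_1/2\le r\le R_0/4$, $|\nabla\eta|\le C/r_1$ for $r\le r_1/2$, and
$|\nabla\eta|\le C$ for $r\ge R_0/4$. By Proposition \ref{prop:pair}, the functions
$f=\eta F$ and $f_*=\eta G$, extended by zero to $\Omega$, satisfy the hypotheses
of Proposition \ref{prop:Carleman}, and
\begin{align*}
|\db f|&\le C|f|+|\nabla\eta|\,|F|,\\
|\db f_*|&\le C\left(|f|+|f_*|+d\,|\partial f|\right)
+C|\nabla\eta|\left(|F|+|G|\right).
\end{align*}
We insert these bounds in \eqref{eq:Carleman} and use $\varphi_*\le\varphi$. There
is $\tau_0\ge1$, depending only on $\alpha_0,\gamma_0,\Lambda_0,M_0$, such that for
$\tau\ge\tau_0$ the left hand side absorbs all the terms which do not contain
$\nabla\eta$. Since $|v|\le|F|$, we are left with
\begin{equation*}
\int_\Omega e^{2\tau\varphi}\eta^2v^2\le
C\int_\Omega e^{2\tau\varphi}|\nabla\eta|^2\left(|F|^2+|G|^2\right),
\qquad\tau\ge\tau_0 .
\end{equation*}
Recall that $\frac1r\le e^\varphi\le\frac2r$. On the left we keep only the region
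$r_1<r<r_2$. On the right we use \eqref{eq:size} and Lemma \ref{lem:Cacc}, with
$s=r_1$ and with $s=R_0$. The result is
\begin{equation*}
r_2^{-2\tau}\left(\sigma(r_2)-\sigma(r_1)\right)\le
Cr_1^{-10}\left(\frac{8}{r_1}\right)^{2\tau}\sigma(r_1)
+C\left(\frac{8}{R_0}\right)^{2\tau}\sigma(1).
\end{equation*}
Since $8\le8/R_0=1/c$ and $r_1<r_2<1$, it follows that
\begin{equation*}
\sigma(r_2)\le C\left(\frac{r_2}{c}\right)^{2\tau}
\left(r_1^{-2\tau-10}\sigma(r_1)+\sigma(1)\right),\qquad\tau\ge\tau_0 .
\end{equation*}
Put $t=2\tau+10$ and $t_0=2\tau_0+10$. As $r_2/c<1$, we obtain
\begin{equation}\label{eq:all-t}
\sigma(r_2)\le C\left(\frac{r_2}{c}\right)^{t-t_0}
\left(r_1^{-t}\sigma(r_1)+\sigma(1)\right)
\end{equation}
for $t\ge t_0$. This inequality also holds for $0\le t\le t_0$, simply because
$\sigma(r_2)\le\sigma(1)$.

If $\sigma(r_1)=0$, letting $t\to\infty$ gives $\sigma(r_2)=0$, and
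\eqref{eq:main} holds. Otherwise, choose $t\ge0$ so that
$r_1^t=\sigma(r_1)/\sigma(1)$. By the definition of $\theta$ we have
$r_2/c=r_1^\theta$, and \eqref{eq:all-t} becomes
\begin{equation*}
\sigma(r_2)\le2C\left(\frac{c}{r_2}\right)^{t_0}
\sigma(r_1)^\theta\,\sigma(1)^{1-\theta}.
\end{equation*}
This proves \eqref{eq:main}, with $c=\frac{M_0}{128(1+M_0)^3}$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:Cacc}]
Let $\epsilon\in(0,1)$, to be chosen. For $k=0,1,2,\dots$ put
\begin{equation*}
s_k=(1-2^{-k-1})s,\qquad t_k=\epsilon\,2^{-k}s,\qquad
N_k=\sum_{j=0}^4t_k^j\,\|D^jv\|_{L^2(\Omega\cap B_{s_k})}.
\end{equation*}
Take $\zeta_k\in C_0^\infty(B_{s_{k+1}})$ with $\zeta_k=1$ in $B_{s_k}$ and
$|D^j\zeta_k|\le C(2^k/s)^j=C(\epsilon/t_k)^j$ for $0\le j\le4$. By Leibniz's rule,
\eqref{eq:nondiv} and $t_k\le\epsilon$,
\begin{equation*}
t_k^4\,|\Delta^2(\zeta_kv)|\le C\epsilon\sum_{j=0}^3t_k^j\,|D^jv|
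\quad\hbox{in }\Omega\cap B_{s_{k+1}} .
\end{equation*}
We apply (E2) with $u=\zeta_kv$ and $t=t_k=2t_{k+1}$, and obtain
\begin{equation*}
N_k\le C\epsilon N_{k+1}+C\sigma(s)^{1/2},
\end{equation*}
with $C$ independent of $k$, $s$ and $\epsilon$. Fix $\epsilon=\frac1{2C}$. The
sequence $N_k$ is bounded by (E1), so iteration gives $N_0\le2C\sigma(s)^{1/2}$,
which implies the claim.
\end{proof}

\end{document}
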